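\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A short proof of the rank criterion]{A short proof of the rank criterion for identifiable reparametrizations of linear compartment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When input-output data do not determine the parameters of a linear compartment model, one may try to rescale the compartments so that the new parameters are determined. For a natural class of models, Baaijens and Draisma proved that this is possible exactly when an explicit matrix attached to the graph has full column rank. We give a short, self-contained proof, whose main step is to differentiate Cramer's rule. We also give a short proof of their theorem on ear decompositions, confirming along the way their conjecture on subdividing edges.
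\end{abstract}

\maketitle

\section{Introduction}

A linear compartment model describes material that moves along the edges of a directed graph at unknown rates. An experiment which feeds and observes a single compartment does not reveal the scale on which the other compartments are measured. Meshkat and Sullivant \cite{MS} asked for which graphs these scales are, locally, the only information that is lost, and Baaijens and Draisma \cite{BD} answered with a rank criterion. The purpose of this note is to derive that criterion directly from the definitions.

\subsection{Problem description}

Let $G=(V,E)$ be a directed graph on $V=\{1,\ldots,n\}$ with $m$ edges, none of them loops or repeated edges. Its \emph{parameter matrix} $A(G)$ has an entry $a_{ij}$ at position $(i,j)$ if $i=j$ or $j\to i\in E$, and zeros at all other positions. As in \cite{MS,BD}, we make three assumptions.

\begin{as}\label{as:io}
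Compartment $1$ is the only input and the only output.
\end{as}

\begin{as}\label{as:sc}
Any two vertices of $G$ are joined by directed paths in both directions, i.e.\ $G$ is strongly connected.
\end{as}

\begin{as}\label{as:leak}
All compartments leak, at independent rates, so that the $m+n$ parameters $a_{ij}$ are independent.
\end{as}

Thus the \emph{parameter space} $\Theta_G$ is the $(m+n)$-dimensional vector space of real matrices that vanish wherever $A(G)$ does, and the model with parameters $A\in\Theta_G$ is
\[
x'=Ax+ue_1,\qquad y=x_1,
\]
where $e_1,\ldots,e_n$ is the standard basis of $\RR^n$. The problem is to decide whether the variables $x_2,\ldots,x_n$ can be rescaled so that the relation between $u$ and $y$ locally determines the rescaled matrix. Precise definitions follow in Section~\ref{sec:ident}.

\subsection{Previous work}

Meshkat and Sullivant \cite[Thm.~1.2]{MS} reduced the problem to finding the dimension of the image of a polynomial map $c$. Starting from their theorem, the proof in \cite[\S3]{BD} describes the kernel of the differential of $c$ by two commutator equations over the complex numbers. It then passes to a quotient by a centralizer and the diagonal matrices, and normalizes the elements of this quotient by studying the supports of generic eigenvectors.

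Classical systems theory offers another route. Minimal realizations of a transfer function are unique up to similarity \cite{Kalman}, and Glover and Willems \cite{GW} turned this into a rank test for local identifiability. Lin's theorem on structural controllability \cite{Lin}, applied to $G$ and to its reverse, shows that our models are generically minimal. Together with \cite{MS}, these results can be made to yield the criterion. The idea that the ambiguity in $A$ is a conjugation fixing compartment $1$ belongs to this tradition: our Lemma~\ref{lem:indep} is a special case of Lin's theorem, and Proposition~\ref{prop:kernel} is an infinitesimal form of the uniqueness of the controller canonical form \cite{Kailath}. In Lie theory, $c$ is studied as the partial Kostant--Wallach map \cite{CE}.

What we add is a direct argument that relies on none of these results. Cramer's rule is used in \cite{MS} to obtain the input-output equation, which involves only the first coordinate of the solution. We keep all coordinates and differentiate once. The required commutator can then be read off from a single identity, with no need for eigenvectors, centralizers, observability or realization theory.

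\subsection{Organization of this paper}

Section~\ref{sec:ident} contains the definitions and, so that nothing is left to a reference, a short proof of the theorem of Meshkat and Sullivant. In Section~\ref{sec:rank} we prove the main result of \cite{BD}. To state it, let
\[
R=\{(k,l)\mid k\neq l,\ l\to k\notin E\},\qquad
L=\{(i,j)\mid i\neq j,\ i\neq1,\ j\neq 1\},
\]
both subsets of $V\times V$, and let $B(G)$ be the $R\times L$ matrix with entries
\begin{equation}\label{eq:B}
B(G)_{(k,l),(i,j)}=
\begin{cases}
-a_{jl} & \text{if } i=k,\ j\neq l,\ l\to j\in E,\\
a_{ki} & \text{if } i\neq k,\ j=l,\ i\to k\in E,\\
a_{kk}-a_{ll} & \text{if } i=k,\ j=l,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Its rank is taken over the field of rational functions in the parameters.

\begin{thm}[{\cite[Thm.~1.7]{BD}}]\label{thm:main}
Under Assumptions~\ref{as:io}--\ref{as:leak}, an identifiable scaling reparametrization of $G$ exists if and only if $B(G)$ has full column rank.
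\end{thm}

Section~\ref{sec:constr}, which is not needed for Theorem~\ref{thm:main}, treats the second theorem of \cite{BD} and a conjecture from that paper.

\begin{thm}[{\cite[Thm.~1.8]{BD}}]\label{thm:ear}
Every graph with a nontrivial ear decomposition has an identifiable scaling reparametrization.
\end{thm}

Section~\ref{sec:concl} closes with some open questions.

\section{Identifiable scaling reparametrizations}\label{sec:ident}

For a real $n\times n$ matrix $A$, let $A_1$ be $A$ without its first row and column, and put
\[
p=\det(tI-A),\qquad q=\det(tI-A_1).
\]
The input-output equation of the model is $p(\partial)y=q(\partial)u$, where $\partial$ is the time derivative \cite[Thm.~2.2]{MS}. Accordingly, identifiability is defined in terms of the \emph{double characteristic polynomial map}
\[
c(A)=(p,q),
\]
where we identify a polynomial with its vector of coefficients.

\begin{de}
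A \emph{scaling reparametrization} of $G$ is a map
\[
r(A)=DAD^{-1},\qquad D=\diag(f_1(A),\ldots,f_n(A)),
\]
where $f_1=1$ and $f_2,\ldots,f_n$ are nonzero rational functions on $\Theta_G$. Its domain is the dense open set where all $f_i$ are defined and nonzero. Note that $c\circ r=c$. We call $r$ \emph{identifiable} if the restriction of $c$ to the image of $r$ is locally injective at a dense set of points of that image.
\end{de}

By the \emph{rank} of a polynomial map on a real affine space $S$ we mean the largest rank of its differential. It is attained at \emph{sufficiently general} points, i.e.\ outside the zero set of some nonzero polynomial. The constant rank theorem gives the following dichotomy. If the rank equals $\dim S$, the map is locally injective on a dense open set. Otherwise it is injective on no nonempty open set.

Let $\rho(G)$ be the rank of $c$ on $\Theta_G$, which is also the dimension of $c(\Theta_G)$. Fix a spanning tree $T$ of $G$ directed away from vertex $1$, and call the $n-1$ entries $a_{ij}$ with $j\to i\in T$ the \emph{tree entries}. The next theorem is the \emph{dimension criterion}; the monomial scaling in its proof also goes back to \cite{MS}.

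\begin{thm}[{\cite[Thm.~1.2]{MS}}]\label{thm:dim}
We have $\rho(G)\leq m+1$, with equality if and only if $G$ has an identifiable scaling reparametrization.
\end{thm}

\begin{proof}
Conjugation by $D=\diag(1,f_2,\ldots,f_n)$ multiplies $a_{ij}$ by $f_i/f_j$. Working outwards along $T$, we see that nonzero tree entries are carried to any prescribed nonzero values by exactly one such $D$.

Prescribing the value $1$ for all tree entries defines a scaling reparametrization $\pi$. Its image is the $(m+1)$-dimensional affine space $S\subseteq\Theta_G$ on which the tree entries are $1$. Since $c=c\circ\pi$, the rank of $c$ on $S$ is $\rho(G)$. Hence $\rho(G)\le m+1$, and in case of equality $\pi$ is identifiable.

Conversely, let $r$ be identifiable. Then $c$ is injective on a nonempty relatively open subset of the image of $r$, whose preimage $O$ is open in $\Theta_G$. Choose a point of $O$ with nonzero tree entries, and let $S'\subseteq\Theta_G$ be the $(m+1)$-dimensional affine space of matrices with these same tree entries. If $A,A'\in O\cap S'$ and $c(A)=c(A')$, then $r(A)=r(A')$. So $A'=DAD^{-1}$ with $D$ as above, and uniqueness gives $D=I$. Thus $c$ is injective on $O\cap S'$, and $\rho(G)\geq m+1$.
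\end{proof}

\section{From the dimension criterion to the rank criterion}\label{sec:rank}

\subsection{Cramer's rule}

For a real $n\times n$ matrix $A$, let $v=(v_1,\ldots,v_n)^T$ be the first column of the adjugate of $tI-A$. Then
\begin{equation}\label{eq:cramer}
(tI-A)\,v=p\,e_1,\qquad v_1=q,\qquad \deg v_i\leq n-2\quad (i\geq2).
\end{equation}
The degree bound holds because the minor defining $v_i$ contains only $n-2$ of the diagonal entries of $tI-A$.

\begin{lem}\label{lem:indep}
For sufficiently general $A\in\Theta_G$, the polynomials $v_1,\ldots,v_n$ are linearly independent over $\RR$.
\end{lem}

\begin{proof}
Independence means that the determinant of their coefficients is nonzero. This determinant is a polynomial in $A$, so one example suffices. Take $a_{ii}=i$, all tree entries $1$, and all other entries $0$. Then \eqref{eq:cramer} reads $(t-1)v_1=p$ and $(t-i)v_i=v_j$ for $j\to i\in T$. Hence
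\[
\frac{v_i}{p}=\prod_{j\in P_i}\frac{1}{t-j},
\]
where $P_i$ is the vertex set of the path in $T$ from $1$ to $i$. In a nontrivial linear combination of these functions, pick an occurring index $i$ as far from the root as possible. Only its term has a pole at $t=i$, so the combination is nonzero.
\end{proof}

\subsection{The kernel of the differential}

Let $\hh$ be the space of real $n\times n$ matrices whose first row and first column are zero, and write $[A,X]=AX-XA$. In the next proposition, $d_Ac$ is the differential of $c$ on the space of all $n\times n$ matrices.

\begin{prop}\label{prop:kernel}
If $v_1,\ldots,v_n$ are linearly independent, then $X\mapsto[A,X]$ is an isomorphism from $\hh$ onto $\ker d_Ac$.
\end{prop}

\begin{proof}
Let a dot denote the derivative at $A$ in the direction of a matrix $C$, so that $d_Ac(C)=(\dot p,\dot v_1)$. Differentiating \eqref{eq:cramer} gives $(tI-A)\dot v=Cv+\dot p\,e_1$. Multiplying \eqref{eq:cramer} by $X\in\hh$ gives $tXv=XAv$, that is, $(tI-A)Xv=-[A,X]v$. The sum of these two equations is
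\begin{equation}\label{eq:key}
(tI-A)(\dot v+Xv)=(C-[A,X])\,v+\dot p\,e_1 .
\end{equation}

Suppose that $\dot p=\dot v_1=0$. The polynomials $v_2,\ldots,v_n$ form a basis of the polynomials of degree at most $n-2$, and $\dot v_2,\ldots,\dot v_n$ lie in this space. So $\dot v=-Xv$ for some $X\in\hh$. Now \eqref{eq:key} becomes $(C-[A,X])v=0$, and independence gives $C=[A,X]$.

Conversely, suppose that $C=[A,X]$ with $X\in\hh$. Then $\dot p=0$, because $C$ is the velocity at $s=0$ of the curve $e^{-sX}Ae^{sX}$, along which $p$ is constant. As $tI-A$ is invertible over $\RR(t)$, equation \eqref{eq:key} gives $\dot v=-Xv$. Hence $\dot v_1=0$, and by independence $C$ determines $X$.
\end{proof}

\subsection{The rank of $B(G)$}

It remains to intersect this kernel with $\Theta_G$. Let $E_{ij}=e_ie_j^T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A\in\Theta_G$ sufficiently general. By Lemma~\ref{lem:indep} and Proposition~\ref{prop:kernel},
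\[
\Theta_G\cap\ker d_Ac\;\cong\;\{X\in\hh\mid [A,X]_{kl}=0\text{ for all }(k,l)\in R\}.
\]
The space $\hh$ has a basis consisting of $E_{22},\ldots,E_{nn}$ and the $E_{ij}$ with $(i,j)\in L$, and
\[
[A,E_{ij}]_{kl}=A_{ki}\,\delta_{jl}-\delta_{ik}\,A_{jl}.
\]
For $(k,l)\in R$ this is zero when $i=j$, since $A_{kl}=0$, and it is the entry \eqref{eq:B} when $(i,j)\in L$. So the space above has dimension $n-1+\dim\ker B(G)$. Subtracting this from $\dim\Theta_G=m+n$, we obtain
\begin{equation}\label{eq:formula}
\rho(G)=m+1-\dim\ker B(G).
\end{equation}
Theorem~\ref{thm:dim} completes the proof.
\end{proof}

\begin{ex}
Let $G$ be the cycle $1\to2\to3\to1$ with the additional edge $3\to2$. With rows $(1,2),(3,1)$ and columns $(2,3),(3,2)$ we have
\[
B(G)=\begin{bmatrix}0&a_{13}\\0&-a_{21}\end{bmatrix}.
\]
So $\rho(G)=4<m+1$, and there is no identifiable scaling reparametrization. Indeed, $p=(t-a_{11})q-a_{13}a_{32}a_{21}$, so the data record only $a_{11}$, the product $a_{13}a_{32}a_{21}$, and the trace and determinant of $A_1$.
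\end{ex}

\section{Constructions}\label{sec:constr}

Following \cite{MS}, we say that $G$ has the \emph{expected dimension} if $\rho(G)=m+1$. By Theorem~\ref{thm:dim} this property is preserved by any operation that raises $\rho$ at least as much as it raises $m$. We give two such operations.

\subsection{Adding a vertex}

Part (a) of the next proposition contains the one-vertex case of \cite[Prop.~4.14]{BD}, which in turn extends \cite[Thm.~5.7]{MS}. Part (b) confirms \cite[Conj.~4.15]{BD}; we do not know of an earlier proof.

\begin{prop}\label{prop:add}
Let $G$ be strongly connected and let $k,l$ be vertices, possibly equal.
\begin{enumerate}
\item[(a)] If $G'$ is $G$ with a new path $k\to n+1\to l$, then $\rho(G')\geq\rho(G)+2$.
\item[(b)] If $G'$ is $G$ with an edge $k\to l$ replaced by a path $k\to n+1\to l$, then $\rho(G')\geq\rho(G)+1$.
\end{enumerate}
In both cases, if $G$ has the expected dimension, then so does $G'$.
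\end{prop}

\begin{proof}
On the space of all matrices, $c$ is an affine function of the entry at position $(l,k)$. Let $c_{lk}=(p_{lk},q_{lk})$ be its partial derivative with respect to that entry. Taking Schur complements of the last diagonal entry gives
\begin{equation}\label{eq:border}
c\left(\begin{bmatrix}A&\alpha e_l\\ e_k^T&\nu\end{bmatrix}\right)=(t-\nu)\,c(A)+\alpha\,c_{lk}(A).
\end{equation}

(a) Take $A\in\Theta_G$ sufficiently general and put $Q=(tI-A)^{-1}$. Differentiating $q/p=Q_{11}$ gives
\[
p\,q_{lk}-q\,p_{lk}=p^2\,Q_{1l}\,Q_{k1}.
\]
Here $Q_{k1}=v_k/p\neq0$ by Lemma~\ref{lem:indep}, and $Q_{1l}\neq0$ by the same lemma for $A^T$ and the reversed graph. So for some $\nu\in\RR$ the values of $c(A)$ and $c_{lk}(A)$ at $t=\nu$ are linearly independent in $\RR^2$.

The bordered matrix in \eqref{eq:border} lies in $\Theta_{G'}$. At $\alpha=0$, the differential of \eqref{eq:border} with respect to $(A,\nu,\alpha)$ has in its image $c(A)$, $c_{lk}(A)$, and the $\rho(G)$-dimensional space $(t-\nu)\,d_Ac(\Theta_G)$. The elements of this space vanish at $t=\nu$, so the image has dimension at least $\rho(G)+2$.

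(b) For $A\in\Theta_G$, let $A^0$ be $A$ with $a_{lk}$ replaced by $0$. For $\varepsilon\neq0$, let $A'\in\Theta_{G'}$ be $A^0$ bordered as in \eqref{eq:border}, with $\nu=1/\varepsilon$ and $\alpha=-a_{lk}/\varepsilon$. Since $c(A)=c(A^0)+a_{lk}c_{lk}(A^0)$, the polynomial map
\[
\Phi(A,\mu,\varepsilon)=\mu\bigl(c(A)-\varepsilon\,t\,c(A^0)\bigr)
\]
equals $-\mu\varepsilon\,c(A')$ whenever $\varepsilon\neq0$. Its rank is therefore at most $\rho(G')+1$.

On the other hand, the image of its differential at $(A,1,0)$ is spanned by $d_Ac(\Theta_G)$, $c(A)$ and $t\,c(A^0)$. The first components of these have degree less than $n$, exactly $n$, and exactly $n+1$, respectively. For sufficiently general $A$ this image has dimension $\rho(G)+2$, and the claim follows.
\end{proof}

\subsection{Ear decompositions}

A graph has a \emph{nontrivial ear decomposition} if it can be built from the single vertex $1$ by repeatedly attaching an \emph{ear}. By this we mean a directed path of length at least two whose inner vertices are new and whose end points, possibly equal, are already present. The first ear is thus a cycle through vertex $1$.

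\begin{proof}[Proof of Theorem~\ref{thm:ear}]
The one-vertex graph has $m=0$ and $\rho=1$, so it has the expected dimension. An ear is attached by applying operation (a) of Proposition~\ref{prop:add} once and then operation (b) as often as needed. Both preserve strong connectivity and the expected dimension, so Theorem~\ref{thm:dim} applies.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

The rank criterion of Baaijens and Draisma follows from the identity \eqref{eq:key} and one spanning tree, which serves both to fix the scales and to prove that $v_1,\ldots,v_n$ are independent. The proof of \eqref{eq:formula} uses only that every vertex can be reached from vertex $1$. Strong connectivity is what makes $c$ the right map to study, since otherwise $p$ and $q$ have a common factor \cite{MS}.

It would be interesting to have a purely combinatorial formula for the rank of $B(G)$. A more modest question is which graphs of the expected dimension cannot be obtained from smaller ones by the two operations of Proposition~\ref{prop:add}.

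\end{document}
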